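\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\f}{\varphi}
\newcommand{\h}{\mathcal{H}}
\newcommand{\jaco}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gi}{\gamma_{\mathrm{int}}}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
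\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1}. {\it #2}}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}.}

\title{Interior and boundary vortices in a two-dimensional Ginzburg-Landau model: $\Gamma$-convergence in all regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $2D$ Ginzburg-Landau energy with coherence length $\eta$ and a boundary term of strength $1/\eps$ that penalises the normal component. Ignat and Kurzke obtained its second order $\Gamma$-expansion on simply connected domains for $|\log\eps|\ll|\log\eta|$, when only boundary vortices survive. We prove the expansion with no restriction on the relative size of $\eps$ and $\eta$, strong anchoring $\eps=0$ included, on any bounded $C^{1,1}$ domain, and with interior and boundary vortices present together. On simply connected domains we draw two consequences, valid in every regime. Minimisers have two boundary vortices and no interior vortex, even when both configurations have the same cost at leading order. There are also local minimisers with one interior vortex, located near a maximum point of the conformal radius.

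\medskip
\noindent{\it AMS classification:} Primary: 35Q56, Secondary: 35B25, 49J45

\noindent{\it Keywords:} global Jacobian, $\Gamma$-convergence, boundary vortices, tangential anchoring, local minimisers
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^2\simeq\C$ be a bounded connected $C^{1,1}$ domain with outer unit normal $\nu$, unit tangent $\tau=i\nu$ and boundary curvature $\ka$. For small $\eps\ge0$ and $\eta>0$ we study
\begin{equation}\label{E}
E_{\eps,\eta}(u)=\int_\Om|\nabla u|^2\,dx+\frac1{\eta^2}\int_\Om(1-|u|^2)^2\,dx+\frac1{2\pi\eps}\int_{\dOm}(u\cdot\nu)^2\,d\h^1,\qquad u\in H^1(\Om;\C).
\end{equation}
If $\eps=0$, the last term is $0$ when $u\cdot\nu=0$ on $\dOm$ and $+\infty$ otherwise. This functional models thin ferromagnetic films \cite{Moser,IK23} and nematic films with tangential anchoring \cite{ABvB}. It has two kinds of defects. An interior vortex has a core of size $\eta$ and costs about $2\pi|\log\eta|$, see \cite{BBH}. A boundary vortex, across which $u$ passes from $\tau$ to $-\tau$, has a core of size
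\[
\ell=\max\{\eps,\eta\}
\]
and costs about $\pi|\log\ell|$.

\para{The regime without interior vortices} Ignat and Kurzke \cite{IK} proved compactness and a second order $\Gamma$-expansion of \eqref{E} for simply connected $\Om$ and $|\log\eps|\ll|\log\eta|$, at energies $O(|\log\eps|)$. They approximate $u$ by an $\Ss^1$-valued map and pass to its phase, which leads to the scalar problem of \cite{Kurzke}. Applications and extensions in this regime are given in \cite{IK23,IL,AK}, and a scalar problem with a double-well boundary potential is analysed in \cite{CCK}. The approximation is not available if interior vortices can occur. The extension to that case is proposed in \cite{IK}, where it is also recorded as a conjecture that certain configurations with interior vortices are local minimisers (with a reference to \cite{Cantero} for partial results).

\para{Regimes with both kinds of vortices} Minimisers for $\eps\sim\eta^s$, $0<s\le1$, were studied by Moser \cite{Moser} and by Alama, Bronsard and van Brussel \cite{ABvB}, who also treat $\eps=0$. In a simply connected domain they have two boundary vortices if $s<1$. For $s=1$ and for $\eps=0$, the results of \cite{ABvB} leave the alternative between two boundary vortices and one interior vortex; a computation there suggests that the former are preferred in the disk. For $\eps=0$, Alama, Bronsard and Colinet \cite{ABC} proved $\Gamma$-convergence at the first order on $C^{2,1}$ domains.

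\medskip
In this article we prove the second order expansion in all regimes, decide the above alternative in every simply connected domain, and construct local minimisers with an interior vortex.

\para{Notation} We fix a sequence $(\eps_n,\eta_n)\to(0,0)$ with $\eps_n\ge0$, $\eta_n>0$ and
\[
\eps_n/\eta_n\to\lambda\in[0,\infty],
\]
which can always be arranged by taking a subsequence. We put $\ell_n=\max\{\eps_n,\eta_n\}$ and $E_n=E_{\eps_n,\eta_n}$. Subsequences are not relabelled, estimates are meant for large $n$, and constants $C$ do not depend on $n$. We identify $\R$ with $\partial\R^2_+$, write $\theta$ for the polar angle, and set
\[
I_r=(-r,r),\quad B_r^+(\xi)=B_r(\xi)\cap\R^2_+,\quad B_r^+=B_r^+(0),\quad Q_r^t=I_r\times(0,t),\quad Q_r=Q_r^r.
\]
In $E_{\eps,\eta}(u;A)$ the integrals are restricted to $A$ and to $\partial A\cap\dOm$. For $v=v_1+iv_2$ we let
\[
G_\eta(v;A)=\int_A|\nabla v|^2+\frac{(1-|v|^2)^2}{\eta^2}\,dx,\qquad
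F_{\eps,\eta}(v;A)=G_\eta(v;A)+\frac1{2\pi\eps}\int_{\partial A\cap\R}v_2^2\,dx_1,
\]
the latter for $A\subset\R^2_+$. A vanishing parameter again stands for the corresponding constraint. We abbreviate $F_n=F_{\eps_n,\eta_n}$ and $F_t=F_{t,t}$ when $t$ is a length, so that $F_{\ell_n}\le F_n$.

\subsection{Global Jacobian and vortex configurations}

Let $j(u)=u\times\nabla u$ and $\jac u=\det\nabla u$. The global Jacobian of \cite{IK} and its norm are
\[
\langle\jaco(u),\zeta\rangle=-\int_\Om j(u)\cdot\nabla^\perp\zeta\,dx\quad(\zeta\in W^{1,\infty}(\Om)),\qquad
\|\jaco(u)\|=\sup_{|\nabla\zeta|\le1}\langle\jaco(u),\zeta\rangle .
\]
On test functions that vanish on $\dOm$, $\jaco(u)$ equals $2\jac u$. We call a measure \emph{admissible} if
\begin{equation}\label{J}
J=-\ka\,\h^1\llcorner\dOm+\pi\sum_{j=1}^Nd_j\delta_{a_j}+2\pi\sum_{k=1}^Km_k\delta_{b_k}
\end{equation}
with distinct points $a_j\in\dOm$, $b_k\in\Om$ and non-zero integers $d_j,m_k$ satisfying two conditions: $\sum_jd_j+2\sum_km_k=2\chi(\Om)$, where $\chi(\Om)$ is the Euler characteristic, and the $d_j$ on each component of $\dOm$ have an even sum. These are the conditions found in \cite{ABC} for $\eps=0$. We call $J$ \emph{simple} if moreover all $d_j$ and $m_k$ are $\pm1$. We write $S$ for the set of all the points $a_j,b_k$, and
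\[
\Lambda_n(J)=\pi\sum_j|d_j|\,|\log\ell_n|+2\pi\sum_k|m_k|\,|\log\eta_n| .
\]

\subsection{Main results}

We begin with compactness and with a lower bound whose error is bounded.

\begin{thm}\label{thm1}
\begin{itemize}
\item[i)] {\bf Compactness}. Let $u_n\in H^1(\Om;\C)$ satisfy, for some $M>0$,
\begin{equation}\label{H}
\jac u_n\to\pi\sum_{k=1}^Km_k\delta_{b_k}\ \text{ in }(W_0^{1,\infty}(\Om))^*,\qquad
E_n(u_n)\le2\pi\sum_{k=1}^K|m_k|\,|\log\eta_n|+M|\log\ell_n|,
\end{equation}
with $K\ge0$ distinct points $b_k\in\Om$ and $m_k\in\Z\setminus\{0\}$. Then, for a subsequence, $\|\jaco(u_n)-J\|\to0$ for an admissible $J$ with these interior vortices. Moreover $u_n\to\sigma\tau$ in $L^p(\dOm)$ for all $p<\infty$, where $\sigma:\dOm\to\{\pm1\}$ is piecewise constant and jumps exactly at the $a_j$ with $d_j$ odd.
\item[ii)] {\bf Lower bound}. If $J$ is admissible and $\|\jaco(u_n)-J\|\to0$, then
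\[
\liminf_{n\to\infty}\big(E_n(u_n)-\Lambda_n(J)\big)>-\infty .
\]
\end{itemize}
\end{thm}

By Theorem \ref{GL} below, \eqref{H} holds for a subsequence whenever $E_n(u_n)\le M|\log\ell_n|$. The hypothesis also allows interior vortices when $|\log\ell_n|\ll|\log\eta_n|$. The next order involves the following quantities.

\begin{df}\label{def}
a) For $\lambda\in[0,\infty]$, let $\alpha=\min\{\lambda,1\}$ and $\beta=\min\{1/\lambda,1\}$; thus $(\eps_n,\eta_n)/\ell_n\to(\alpha,\beta)$. Set
\begin{align*}
\cI_\lambda(R)&=\min\{F_{\alpha,\beta}(v;B_R^+):v=e^{i\theta}\text{ on }\partial B_R\cap\R^2_+\},&\gamma(\lambda)&=\lim_{R\to\infty}\big(\cI_\lambda(R)-\pi\log R\big),\\
\cI_{\rm int}(R)&=\min\{G_1(w;B_R):w=e^{i\theta}\text{ on }\partial B_R\},&\gi&=\lim_{R\to\infty}\big(\cI_{\rm int}(R)-2\pi\log R\big).
\end{align*}
Extending competitors by $e^{i\theta}$ shows that both limits are nonincreasing. We call them the {\bf core energies}.

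b) For a simple $J$, let $\cA(J)$ be the set of $u\in W^{1,1}(\Om;\Ss^1)\cap H^1_{loc}(\overline\Om\setminus S)$ with $u\cdot\nu=0$ on $\dOm$ and $\jaco(u)=J$ for which
\[
\cW(u)=\lim_{s\to0}\Big(\int_{\{\dist(x,S)>s\}}|\nabla u|^2\,dx-\pi(N+2K)\log\frac1s\Big)
\]
exists and is finite. The {\bf renormalised energy} is $W_\Om(J)=\inf_{\cA(J)}\cW$.
\end{df}

The constant $\gi$ is that of \cite{BBH}. Lemma \ref{values} shows that $\gamma(\lambda)$ is finite, with $\gamma(0)=\gi/2$ and $\gamma(\infty)=\pi\log\frac e{4\pi}$. Proposition \ref{formula} gives $W_\Om$ explicitly for simply connected $\Om$.

\begin{thm}\label{thm2}
Let $J$ be admissible, $\|\jaco(u_n)-J\|\to0$ and $\sup_n\big(E_n(u_n)-\Lambda_n(J)\big)<\infty$.
\begin{itemize}
\item[i)] {\bf Single multiplicity and penalty bound}. The measure $J$ is simple, and the last two terms of $E_n(u_n)$ are bounded.
\item[ii)] {\bf Compactness of the maps}. For $q<2$ and $r>0$, $(u_n)$ is bounded in $W^{1,q}(\Om\setminus\bigcup_k\overline{B_r(b_k)})$. A subsequence converges to some $u_*\in\cA(J)$, weakly in $H^1_{loc}(\overline\Om\setminus S)$ and strongly in $L^p(\Om)$ for all $p<\infty$.
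\item[iii)] {\bf Second order lower bound}. Along that subsequence,
\[
\liminf_{n\to\infty}\big(E_n(u_n)-\Lambda_n(J)\big)\ge\cW(u_*)+N\gamma(\lambda)+K\gi .
\]
Hence the same bound holds for the whole sequence with $W_\Om(J)$ in place of $\cW(u_*)$.
\end{itemize}
\end{thm}

These lower bounds are attained.

\begin{thm}\label{thm3}
For every admissible $J$ there are $u_n$ with $\|\jaco(u_n)-J\|\to0$ and $E_n(u_n)=\Lambda_n(J)+o(|\log\ell_n|)$. If $J$ is simple, then $W_\Om(J)$ is finite and one can achieve
\[
E_n(u_n)=\Lambda_n(J)+W_\Om(J)+N\gamma(\lambda)+K\gi+o(1).
\]
\end{thm}

For simply connected $\Om$, $|\log\eps_n|\ll|\log\eta_n|$ and energies $O(|\log\eps_n|)$, we have $K=0$ and $\lambda=\infty$, and we recover the expansion of \cite{IK}. The same constant $\pi\log\frac e{4\pi}$ thus governs the whole range $\eta\ll\eps$, however slowly $\eta/\eps$ tends to zero. In \eqref{H}, $M$ cannot be replaced by any sequence $M_n\to\infty$: apply Theorem \ref{thm3} and a diagonal argument to two boundary vortices with growing multiplicities of opposite sign.

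Now let $\Om$ be simply connected and let $\Phi$ map the unit disk $\D$ conformally onto $\Om$. The conformal radius is $r_\Om(\Phi(z))=(1-|z|^2)|\Phi'(z)|$. Put
\[
J_{a_1,a_2}=-\ka\,\h^1\llcorner\dOm+\pi(\delta_{a_1}+\delta_{a_2}),\qquad J_b=-\ka\,\h^1\llcorner\dOm+2\pi\delta_b,
\]
and $W^\partial=\min_{a_1\ne a_2}W_\Om(J_{a_1,a_2})$, $W^\circ=\min_{b\in\Om}W_\Om(J_b)$.

\begin{thm}\label{thm4}
Let $\Om$ be simply connected. Then $W^\partial\le W^\circ-2\pi\log2$, with equality exactly for disks. Moreover, in every regime:
\begin{itemize}
\item[i)] {\bf Global minimisers}. If $u_n$ minimises $E_n$, then
\[
E_n(u_n)=2\pi|\log\ell_n|+W^\partial+2\gamma(\lambda)+o(1).
\]
Every subsequence has a further one along which $\jaco(u_n)\to J_{a_1,a_2}$, where $a_1\ne a_2$ and $W_\Om(J_{a_1,a_2})=W^\partial$.
\item[ii)] {\bf Local minimisers}. For large $n$, $E_n$ has a local minimiser $u_n^\circ$ in $H^1(\Om;\C)$ with
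\[
E_n(u_n^\circ)=2\pi|\log\eta_n|+W^\circ+\gi+o(1).
\]
Every subsequence has a further one along which $\jaco(u^\circ_n)\to J_b$, where $b$ is a maximum point of $r_\Om$.
\end{itemize}
\end{thm}

For strong anchoring, the idea of reflecting across the boundary and applying interior theory is used in \cite{ABC}, following \cite{JMS}. For $\eps>0$ the normal component must first be removed, and a cut-off multiplies the energy of a boundary layer by a constant. Our first new step (Lemma \ref{reflect}) selects the width of this layer by a stopping rule: the modified layer has bounded energy, and the energy discarded pays for the larger core. The same argument bounds the energy of the layer of width $\ell$ under the hypothesis of Theorem \ref{thm2}. This permits our second new step (Proposition \ref{core}), which locates a boundary vortex to within $O(\ell)$ using only the trace. It gives the core energy for all $\lambda$ at once.

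\section{Interior vortices and boundary charts}

We use the following classical results. Part a) is \cite[Theorem 3.1]{JS}. Part b) comes from the ball construction \cite{Jerrard,Sandier}, see \cite[Chapters 4 and 6]{SS} and \cite{AP}. Part c) is the second order lower bound of \cite{AP} in a disk; see also \cite{CJ}.

\begin{thm}\label{GL}
Let $D\subset\R^2$ be a bounded Lipschitz domain, $t_n\to0$ and $w_n\in H^1(D;\C)$.
\begin{itemize}
\item[a)] If $G_{t_n}(w_n;D)\le M|\log t_n|$, then a subsequence of $\jac w_n$ converges to a finite sum $\pi\sum_km_k\delta_{x_k}$, with distinct $x_k\in D$ and $m_k\in\Z$, in the norm of $(C_0^{0,\alpha}(D))^*$ for every $\alpha\in(0,1]$.
\item[b)] If $\jac w_n$ converges to such a sum in $(W_0^{1,\infty}(D))^*$ and $B_r(x_k)\subset D$, then
\[
\liminf_{n\to\infty}\Big(G_{t_n}(w_n;B_r(x_k))-2\pi|m_k|\log\frac r{t_n}\Big)\ge-C,
\]
where $C$ depends only on $|m_k|$.
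\item[c)] If $|m_k|=1$ in b), then $-C$ can be replaced by $\gi$.
\end{itemize}
\end{thm}

\para{Truncation} Let $\hat u=u/\max\{1,|u|\}$. None of the three terms of \eqref{E} increases when $u$ is replaced by $\hat u$. Writing $u$ in polar form on $\{|u|>1\}$ gives
\[
\|\nabla(u-\hat u)\|_{L^2}^2\le E_{\eps,\eta}(u)-E_{\eps,\eta}(\hat u),\quad
\|u-\hat u\|_{L^2}^2\le\eta^2E_{\eps,\eta}(u),\quad
\|j(u)-j(\hat u)\|_{L^1}\le\eta E_{\eps,\eta}(u).
\]
Under \eqref{H} we have $E_n(u_n)\le C|\log\eta_n|$. Hence $\|\jaco(u_n)-\jaco(\hat u_n)\|\to0$, and the Gagliardo-Nirenberg and trace inequalities give $u_n-\hat u_n\to0$ in $L^p(\Om)$ and $L^p(\dOm)$ for all $p<\infty$. So it suffices to prove Theorem \ref{thm1} when $|u_n|\le1$. The same is true of Theorem \ref{thm2}, because under its hypothesis Theorem \ref{thm1} ii) shows that $E_n(u_n)-E_n(\hat u_n)$ is bounded.

\para{Charts} Near $a\in\dOm$, the domain $\Om$ coincides with a simply connected $C^{1,1}$ subdomain. Let $\Psi=\Psi_a$ map $\R^2_+$ conformally onto it, with $\Psi(0)=a$ and $|\Psi'(0)|=1$. By the Kellogg-Warschawski theorem \cite[Chapter 3]{Pom}, $\Psi'$ is non-vanishing and locally $C^{0,\alpha}$ up to $\R$ for every $\alpha<1$. Cauchy's estimate gives $|\Psi''(x)|\le Cx_2^{\alpha-1}$ near $0$. So for small $r_0$,
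\[
\log\Psi'=h+ig\in W^{1,4}(Q_{r_0}),\qquad\nabla g=\nabla^\perp h,\qquad h(0)=0,\qquad\tfrac12\le|\Psi'|\le2\ \text{ in }Q_{r_0}.
\]
On $I_{r_0}$ we have $e^{ig}=\tau\circ\Psi$. We represent a map $u$ in the chart by
\[
v=e^{-ig}\,u\circ\Psi .
\]
Then $(u\cdot\nu)\circ\Psi=-v_2$ on $I_{r_0}$, and for $A\subset Q_{r_0}$,
\begin{equation}\label{chartE}
E_{\eps,\eta}(u;\Psi(A))=\int_A|\nabla v|^2+2j(v)\cdot\nabla^\perp h+|v|^2|\nabla h|^2+|\Psi'|^2\frac{(1-|v|^2)^2}{\eta^2}\,dx+\int_{\partial A\cap\R}|\Psi'|\frac{v_2^2}{2\pi\eps}\,dx_1 .
\end{equation}
If $\zeta$ is Lipschitz and supported in $\Psi(Q_{r_0}\cup I_{r_0})$, then $j(u\circ\Psi)=j(v)+|v|^2\nabla g$ and an integration by parts give
\begin{equation}\label{chartJ}
\langle\jaco(u),\zeta\rangle=\langle\jaco(v),\zeta\circ\Psi\rangle-\int_{\dOm}\ka\zeta\,d\h^1+\int_{Q_{r_0}}(1-|v|^2)\nabla g\cdot\nabla^\perp(\zeta\circ\Psi)\,dx .
\end{equation}

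\section{Approximation by tangential maps. Proof of Theorem \ref{thm1}}

The energy of a thin layer controls the trace in the following way.

\begin{lem}\label{stepf}
Let $0<t\le r$ and $z\in H^1(Q_r^t;\C)$. There is a step function $\sigma:I_r\to\{\pm1\}$ such that, with a universal $C$,
\[
\#\{\text{jumps of }\sigma\}+\frac1t\int_{I_r}|z-\sigma|^2\,dx_1\le CF_t(z;Q_r^t).
\]
\end{lem}

\begin{proof}
By scaling, $t=1$. Let $I\subset I_r$ have length in $[1,4]$, let $A=I\times(0,1)$, and let $c$ be the mean of $z$ on $A$. The Poincar\'e and trace inequalities bound $z-c$ in $L^2(A)$ and $L^2(I)$ by $C\|\nabla z\|_{L^2(A)}$. Hence $(1-|c|)^2+c_2^2\le CF_{1,1}(z;A)$, and there is a sign $\sigma_I$ with
\[
\int_I|z-\sigma_I|^2\,dx_1\le CF_{1,1}(z;A).
\]
Split $I_r$ into intervals $I$ with lengths in $[1,2]$, and let $\sigma=\sigma_I$ on each. If adjacent intervals $I,I'$ have different signs, one of these differs from $\sigma_{I\cup I'}$. The energy above $I\cup I'$ is then at least a universal positive constant. Summation gives the claim.
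\end{proof}

The next lemma is the main tool of this section.

\begin{lem}\label{reflect}
Let $M\ge1$, $0<\ell<1$ and $\ell^{3/4}<r$. Let $v\in H^1(Q_r;\C)$ satisfy $|v|\le1$ and $F_\ell(v;Q_r)\le M|\log\ell|$. Then there are $t\in[\ell,\ell^{3/4}]$ and $w\in H^1(I_r\times I_r;\C)$ with $|w|\le1$, $w(\bar x)=\overline{w(x)}$ and $w=v$ in $Q_r\setminus Q_r^t$, such that, with a universal $C$,
\begin{gather}
F_\ell(v;Q_r^t)\ge4M\log(t/\ell),\label{gain}\\
G_t(w;Q_r^t)+\frac1t\int_{I_r}|w-v|^2\,dx_1\le CM.\label{cost}
\end{gather}
\end{lem}

\begin{proof}
\step1{Choice of $t$.} Let $\mu$ be the measure on $[0,r)$ with $\mu([0,y])=F_\ell(v;Q_r^y)$. Its only possible atom is the boundary term, at $0$. The function
\[
T(t)=\int_{[0,t]}\Big(\frac{\max\{y,\ell\}}t\Big)^{1/2}d\mu(y),\qquad\ell\le t<r,
\]
is continuous, and Fubini's theorem gives $\int_\ell^tT(s)\frac{ds}s\le2\mu([0,t])\le2M|\log\ell|$. So $T$ cannot exceed $8M$ on all of $[\ell,\ell^{3/4}]$. Let $t$ be the first point of this interval with $T(t)\le8M$. Then $8M\log(t/\ell)\le2\mu([0,t])$, which is \eqref{gain}.

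\step2{Consequences of $T(t)\le8M$.} We have $\mu((t/2,t))\le\sqrt2\,T(t)$ and
\[
\int_{I_r}v_2^2\,dx_1=2\pi\ell\,\mu(\{0\})\le2\pi tT(t).
\]
For $0<y\le t$, the Cauchy-Schwarz inequality gives
\[
\int_{I_r}|v(x_1,y)-v(x_1,0)|^2dx_1\le\int_0^t\sqrt{t/s}\,ds\int_{Q_r^t}\sqrt{x_2/t}\,|\partial_2v|^2dx\le2tT(t).
\]
In particular $\int_{I_r}v_2(x_1,y)^2dx_1\le CMt$ for all $y\le t$.

\step3{Construction of $w$.} In $Q_r^t$ define
\[
w(x)=v_1(x')+i\frac{x_2}tv_2(x'),\qquad x'=\Big(x_1,\frac{t+x_2}2\Big).
\]
This map agrees with $v$ for $x_2=t$ and is real for $x_2=0$. We may therefore extend it by $v$ and then by reflection. In $Q_r^t$,
\[
|\nabla w(x)|\le C|\nabla v(x')|+\frac{|v_2(x')|}t,\qquad0\le1-|w(x)|^2\le1-|v(x')|^2+|v_2(x')| .
\]
Since $t\ge\ell$ and $x'$ lies in the layer $t/2<x_2'<t$, Step 2 gives $G_t(w;Q_r^t)\le CM$. Finally $w(x_1,0)=v_1(x_1,t/2)$, so Step 2 also bounds the trace term in \eqref{cost}.
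\end{proof}

\begin{pro}\label{flat}
Let $M\ge1$ and $\ell_n\to0$. Let $v_n\in H^1(Q_r;\C)$ satisfy $|v_n|\le1$ and $F_{\ell_n}(v_n;Q_r)\le M|\log\ell_n|$. For a subsequence the following holds.
\begin{itemize}
\item[i)] There is a finite sum $\mu=\pi\sum_id_i\delta_{x_i}$, with distinct $x_i\in Q_r\cup I_r$ and $d_i\in\Z$, such that $\langle\jaco(v_n)-\mu,\zeta\rangle\to0$ uniformly on bounded sets of functions $\zeta\in W^{1,4}(Q_r)$ that vanish on $\partial Q_r\setminus I_r$.
\item[ii)] $v_n\to\sigma$ in $L^2(I_r)$, where $\sigma$ is a step function with values $\pm1$ that jumps exactly at the $x_i\in I_r$ with $d_i$ odd.
\item[iii)] Let $\mu(\{0\})=\pi d$. There is $C$, depending only on $M$, such that for every $s\in(0,r]$,
\[
\liminf_{n\to\infty}\Big(F_{\ell_n}(v_n;Q_s)-\frac12F_{\ell_n}(v_n;Q_s^{\ell_n})-\pi|d|\log\frac s{\ell_n}\Big)\ge-C .
\]
\end{itemize}
\end{pro}

\begin{proof}
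Let $t_n,w_n$ be given by Lemma \ref{reflect}. Then $|\log t_n|\ge\frac34|\log\ell_n|$ and
\begin{equation}\label{double}
\tfrac12G_{t_n}(w_n;I_r\times I_r)\le F_{\ell_n}(v_n;Q_r\setminus Q_r^{t_n})+CM .
\end{equation}

\step1{Proof of i).} By Theorem \ref{GL} a), a subsequence of $\jac w_n$ converges to an atomic measure $\tilde\mu$. The even extension $\tilde\zeta$ of $\zeta$ belongs to $C_0^{0,1/2}(I_r\times I_r)$, and by symmetry
\[
-\int_{Q_r}j(w_n)\cdot\nabla^\perp\zeta\,dx=\int_{I_r\times I_r}\tilde\zeta\,\jac w_n\,dx .
\]
As $v_n=w_n$ outside the layer, H\"older's inequality gives
\[
\|j(v_n)-j(w_n)\|_{L^{4/3}(Q_r)}\le C(rt_n)^{1/4}(M|\log\ell_n|)^{1/2}\to0 .
\]
This proves i) with $\langle\mu,\zeta\rangle=\langle\tilde\mu,\tilde\zeta\rangle$. The measures $\mu$ and $\tilde\mu$ have the same atoms on $I_r$.

\step2{Proof of ii).} Apply Lemma \ref{stepf} to $w_n$, which is real on $I_r$. By \eqref{cost}, the traces of $v_n$ and $w_n$ are at $L^2$-distance $o(1)$ from step functions with at most $CM$ jumps. So a subsequence of both converges to a step function $\sigma$.

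Fix $\xi\in I_r$ and let $\tilde\mu(\{\xi\})=\pi d'$. Take $\rho$ so small that $B_\rho(\xi)\subset I_r\times I_r$ contains no atom of $\tilde\mu$ and no jump of $\sigma$, except possibly $\xi$. For a.e.\ $s<\rho$ put
\[
D_n(s)=\frac1\pi\int_{B_s(\xi)}\jac w_n\,dx=\frac1{2\pi}\int_{\partial B_s(\xi)}w_n\times\partial_\tau w_n\,d\h^1 .
\]
Testing with the $1$-Lipschitz function $x\mapsto\int_{\min\{|x-\xi|,\rho\}}^\rho\sgn(D_n(s)-d')\,ds$ shows that $D_n\to d'$ in $L^1(0,\rho)$. Also $t_nG_{t_n}(w_n;B_\rho(\xi))\to0$. Along a further subsequence we thus find $s$ with
\[
D_n(s)\to d',\qquad w_n(\xi\pm s)\to\sigma(\xi\pm s),\qquad\int_{\partial B_s(\xi)}t_n|\nabla w_n|^2+\frac{(1-|w_n|^2)^2}{t_n}\,d\h^1\to0 .
\]
The last property implies that $|w_n|\to1$ uniformly on this circle and that $D_n(s)$ differs from the degree of $w_n$ by $o(1)$. So the degree is $d'$. By symmetry, the phase of $w_n$ increases by $\pi d'$ along the upper half circle. Hence $\sigma(\xi-s)=(-1)^{d'}\sigma(\xi+s)$.

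\step3{Proof of iii).} First let $s=r$. By \eqref{double} and Theorem \ref{GL} b),
\[
F_{\ell_n}(v_n;Q_r\setminus Q_r^{t_n})\ge\pi|d|\log(r/t_n)-C(M,|d|).
\]
This forces $\pi|d|\le2M$, so the constant depends only on $M$. By \eqref{gain} and $t_n\ge\ell_n$,
\[
F_{\ell_n}(v_n;Q_r^{t_n})\ge\pi|d|\log(t_n/\ell_n)+\tfrac12F_{\ell_n}(v_n;Q_r^{\ell_n}).
\]
Adding the two bounds proves iii). For $s<r$, repeat the argument in $Q_s$ along a subsequence that realises the lower limit. By i), the value of $d$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $|u_n|\le1$.

\step1{Compactness.} For small $r$, Theorem \ref{GL} b) gives
\begin{equation}\label{lowint}
G_{\eta_n}(u_n;B_r(b_k))\ge2\pi|m_k|\log(r/\eta_n)-C,
\end{equation}
with $C$ independent of $r$. By \eqref{H}, the energy outside fixed small disks around the $b_k$ is $O(|\log\ell_n|)$. We only use charts that avoid these disks. In such a chart $|\nabla v_n|\le|\nabla(u_n\circ\Psi)|+|\nabla h|$, so $F_{\ell_n}(v_n;Q_{r_0})\le C|\log\ell_n|$.

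Apply Proposition \ref{flat} in finitely many charts covering $\dOm$. The last term of \eqref{chartJ} tends to zero uniformly for $|\nabla\zeta|\le1$. By \eqref{H}, the limits $\mu$ have no atoms off $I_{r_0}$. A partition of unity now gives $\jaco(u_n)\to J$ uniformly on bounded subsets of $W^{1,\infty}(\Om)$, with $J$ of the form \eqref{J}. Since $\langle\jaco(u_n),1\rangle=0$, we get $\langle J,1\rangle=0$ and $\|\jaco(u_n)-J\|\to0$. As $\int_{\dOm}\ka\,d\h^1=2\pi\chi(\Om)$, this also gives $\sum d_j+2\sum m_k=2\chi(\Om)$.

The convergence of the traces follows from Proposition \ref{flat} ii) and $|u_n|\le1$. On each closed curve $\sigma$ has an even number of jumps, so $J$ is admissible.

\step2{Lower bound.} It suffices to consider subsequences with $E_n(u_n)\le\Lambda_n(J)+C$. These satisfy \eqref{H}. Work in the chart $\Psi=\Psi_{a_j}$, and take a small $r$ and a cut-off $\vartheta\in C_c^\infty(I_{2r}\times I_{2r})$ with $\vartheta=1$ on $Q_r$. In \eqref{chartE} with $A=Q_{2r}$, split the cross term as
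\[
2\int_{Q_{2r}}j(v_n)\cdot\nabla^\perp h\,dx=-2\langle\jaco(v_n),\vartheta h\rangle+2\int_{Q_{2r}\setminus Q_r}j(v_n)\cdot\nabla^\perp\big((1-\vartheta)h\big)\,dx .
\]
The first term is bounded by Proposition \ref{flat} i). The second is at least $-\int_{Q_{2r}\setminus Q_r}|\nabla v_n|^2dx-C_r$. Since $|\Psi'|\ge\frac12$, we obtain
\begin{equation}\label{lowchart}
E_n(u_n;\Psi(Q_{2r}))\ge F_{2\ell_n}(v_n;Q_r)-C_r .
\end{equation}
By \eqref{chartJ}, the limit of $\jaco(v_n)$ has mass $\pi d_j$ at $0$. Proposition \ref{flat} iii), with parameter $2\ell_n$, gives for every fixed $s\le r$
\begin{equation}\label{lowbd}
F_{2\ell_n}(v_n;Q_s)\ge\pi|d_j|\log(s/\ell_n)-C,
\end{equation}
with $C$ independent of $s$. Summing \eqref{lowint}, \eqref{lowchart} and \eqref{lowbd} over disjoint neighbourhoods of the vortices proves ii).
\end{proof}

\section{The core of a boundary vortex}

We first record the values of the core energy at the two ends of the range.

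\begin{lem}\label{values}
$\gamma(\lambda)$ is finite for all $\lambda\in[0,\infty]$. Moreover $\gamma(0)=\gi/2$ and $\gamma(\infty)=\pi\log\frac e{4\pi}$.
\end{lem}

\begin{proof}
Competitors of finite energy exist, and $\gamma(\lambda)\ge\gamma(1)$ because $\alpha,\beta\le1$. Let $V_n$ be a minimiser for $\cI_1(n)$, extended by $e^{i\theta}$; by truncation $|V_n|\le1$. Put $t_n=n^{-2}$ and $v_n(x)=V_n(x/t_n)$. Then $v_n\to\sgn x_1$ in $L^2(I_1)$ and
\[
F_{t_n}(v_n;B_2^+)=\pi\log(2/t_n)+\cI_1(n)-\pi\log n .
\]
Proposition \ref{flat} ii) and iii) in $Q_1$ show that $\gamma(1)>-\infty$.

Reflection gives $\cI_{\rm int}(R)\le2\cI_0(R)$. For large $R$, the minimiser for $\cI_{\rm int}(R)$ has the form $\rho(|x|)e^{i\theta}$ with real $\rho$, by the uniqueness theorem of Pacard and Rivi\`ere \cite{PR}. Its restriction to $B_R^+$ competes for $\cI_0(R)$, so equality holds.

For $\lambda=\infty$ the competitors are $v=e^{i\phi}$ with $\phi=\theta$ on the arc, and their energy is $\int_{B_R^+}|\nabla\phi|^2+\frac1{2\pi}\int_{I_R}\sin^2\phi$. The minimum of this problem is $\pi\log R+\pi\log\frac e{4\pi}+o(1)$ by \cite[Section 4]{IK}.
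\end{proof}

For $\xi\in\R$ and a.e.\ $s>0$, let
\[
f(\xi,s)=\int_{\partial B_s(\xi)\cap\R^2_+}|\partial_\tau v|^2+\frac{(1-|v|^2)^2}{\eta^2}\,d\h^1+\frac{v_2(\xi+s)^2+v_2(\xi-s)^2}{2\pi\eps}.
\]
The energy $F_{\eps,\eta}$ of a union of half circles centred at $\xi$ is at least the integral of $f(\xi,\cdot)$ over their radii. Bounds and interpolations of the following type go back to \cite{Jerrard,CJ}, and appear for scalar phases in \cite{IK}. We need a version that is uniform in $\eps/\eta$.

\begin{lem}\label{arc}
There are universal $c,C>0$ with the following property. Let $|v|\le1$ and $v_1(\xi+s)\,v_1(\xi-s)<0$.
\begin{itemize}
\item[i)] We have $sf(\xi,s)\ge\pi-C\ell/s$.
\item[ii)] Suppose $sf(\xi,s)\le\pi+\omega$ with $\omega\ge0$ and $\omega+\ell/s\le c$. Then the values of $v$ on the half circle extend to $B_{2s}^+(\xi)\setminus B_s(\xi)$ with energy $F_{\eps,\eta}$ at most $\pi\log2+C(\omega+\ell/s)^{1/2}$. On the outer arc, the extension is one of the four maps $\pm e^{\pm i\theta}$, with $\theta$ measured from $\xi$.
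\end{itemize}
\end{lem}

\begin{proof}
By scaling let $\xi=0$ and $s=1$. We may assume that $\ell$ is small and $f\le\pi+1$. Let $P$ be the sum of the two penalty terms in $f$, and let $\rho=|v|$ on the arc. Then $\|1-\rho^2\|_{L^2}\le\ell\sqrt P$, so $\|1-\rho\|_\infty^2\le C\ell$ by interpolation, and $\rho\ge\frac12$. After replacing $v$ by $-v$, $\bar v$ or $-\bar v$, we can write $v=\rho e^{i(\theta+\psi)}$ with
\[
\psi(0)=\alpha_0,\qquad\psi(\pi)=2\pi m+\alpha_1,\qquad m\in\{0,1,2,\dots\},\qquad|\alpha_0|,|\alpha_1|<\pi/2 .
\]
Then $|\alpha_0|\le C|v_2(1)|$ and $|\alpha_1|\le C|v_2(-1)|$, and both are at most $C\sqrt{\ell P}$. Therefore
\begin{align*}
\int_0^\pi\rho^2(1+\psi')^2\,d\theta&=\pi+2\big(\psi(\pi)-\psi(0)\big)+\int_0^\pi\rho^2\psi'^2-(1-\rho^2)(1+2\psi')\,d\theta\\
&\ge\pi+4\pi m+\tfrac14\|\psi'\|_{L^2}^2-C\sqrt{\ell P}-C\ell\sqrt P\,\|\psi'\|_{L^2}.
\end{align*}
With $X=\|\rho'\|_{L^2}^2+\|\psi'\|_{L^2}^2+P$, Young's inequality gives $f\ge\pi+4\pi m+\frac18X-C\ell$. This proves i).

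In ii) it follows that $m=0$ and $X\le C(\omega+\ell)$. For $1<r<2$ set
\[
\tilde v(re^{i\theta})=\big(1-(2-r)(1-\rho(\theta))\big)\,e^{i(\theta+(2-r)\psi(\theta))}.
\]
Since $\|\psi\|_{H^1}+\|1-\rho\|_{H^1}\le C\sqrt X$, we have $\|\nabla\tilde v\|_{L^2}\le\sqrt{\pi\log2}+C\sqrt X$. Moreover $\rho\le|\tilde v|\le1$, and $|\tilde v_2|\le|\alpha_0|$, $|\tilde v_2|\le|\alpha_1|$ on the two straight sides. So the penalty terms of $\tilde v$ are at most $CP$.
\end{proof}

We now come to the sharp estimate near one boundary vortex.

\begin{pro}\label{core}
Let $v_n\in H^1(B_r^+;\C)$ satisfy $|v_n|\le1$, $v_n\to\pm\sgn x_1$ in $L^2(I_r)$ and
\begin{equation}\label{tight}
F_n(v_n;B_r^+)\le\pi|\log\ell_n|+C .
\end{equation}
Then $(\nabla v_n)$ is bounded in $L^q(B_r^+)$ for all $q<2$, and
\[
\liminf_{n\to\infty}\Big(F_n(v_n;B_r^+)-\pi\log\frac r{\ell_n}\Big)\ge\gamma(\lambda).
\]
\end{pro}

\begin{proof}
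It suffices to prove both claims along a subsequence of any given subsequence. We write $f_n$ for the function $f$ associated with $v_n,\eps_n,\eta_n$.

\step1{The trace has boundedly many transitions.} Apply Proposition \ref{flat} in $Q_{r/2}$. By ii), $d$ is odd. Then iii) and \eqref{tight} give $F_{\ell_n}(v_n;Q_{r/2}^{\ell_n})\le C$. By Lemma \ref{stepf} there are step functions $\sigma_n$ with a bounded number of jumps such that
\begin{equation}\label{trace}
\int_{I_{r/2}}|v_n-\sigma_n|^2\,dx_1\le C\ell_n .
\end{equation}
Pass to a subsequence along which the number of jumps is constant, their positions converge, and their distances divided by $\ell_n$ converge in $[0,\infty]$. Removing two consecutive jumps at distance $O(\ell_n)$ preserves \eqref{trace}. So we may assume that all distances between jumps are $\gg\ell_n$.

For a small fixed $r'<r/2$, the jumps $\xi_n^1<\dots<\xi_n^k$ that lie in $I_{r'}$ all tend to $0$. Their number $k$ is odd, because $\sigma_n\to\pm\sgn x_1$. By \eqref{trace}, the set $Z_n=\{x_1\in I_{r'}:\sigma_n\operatorname{Re}v_n\le0\}$ has measure at most $C\ell_n$.

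\step2{There is only one transition.} Suppose $k\ge3$. We use a one-dimensional form of the ball construction. Call $s\in(\ell_n,r'/2)$ \emph{regular} if no distance between two of the $\xi_n^i$ lies in $[s/10,10s]$. The other values of $s$ have $\frac{ds}s$-measure at most $k^2\log100$. For regular $s$, the jumps split into groups of diameter less than $s/10$ at mutual distance more than $10s$. For every group with an odd number of points, select the half circle of radius $s$ centred at its leftmost point. At least one half circle is selected. If $s<D_n/10$, where $D_n$ is the least distance between the jumps, then $k$ are selected.

The selected closed half circles are pairwise disjoint. Indeed, take two with radii $s\le s'$ and with distinct centres at distance $D$. If $D>10s'$, the claim is clear. Otherwise $D<s'/10$. Then $D<s/10$ is impossible, since the centres would share a group at both scales and could not both be leftmost. So $D>10s$. Hence $D+s<s'$, and the smaller half circle lies inside the larger one.

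The function $\sigma_n$ has opposite signs at the endpoints of a selected half circle. So Lemma \ref{arc} i) applies unless an endpoint lies in $Z_n$. For each centre this excludes a set of radii $s>\ell_n$ of length at most $C\ell_n$, hence of bounded $\frac{ds}s$-measure. Since also $\int_{\ell_n}^\infty\ell_ns^{-2}ds=1$, integration gives
\[
F_n(v_n;B_r^+)\ge\pi|\log\ell_n|+\pi(k-1)\log(D_n/\ell_n)-C .
\]
This contradicts \eqref{tight}, because $D_n/\ell_n\to\infty$. Thus $k=1$, and we write $\xi_n=\xi_n^1$.

\step3{Half annuli centred at $\xi_n$.} Let $r_n=r-|\xi_n|$, and let $Y_n$ be the set of $s\in(0,r_n)$ with $\operatorname{Re}v_n(\xi_n+s)\operatorname{Re}v_n(\xi_n-s)\ge0$. Then $|Y_n\cap(0,r'/2)|\le C\ell_n$, and $|Y_n|\to0$ by the convergence of the traces. Lemma \ref{arc} i) gives, uniformly for $\ell_n\le s_1\le s_2\le r_n$,
\begin{equation}\label{annuli}
\int_{s_1}^{s_2}f_n(\xi_n,s)\,ds\ge\pi\log\frac{s_2}{s_1}-C\frac{\ell_n}{s_1}-o(1).
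\end{equation}
Subtracting \eqref{annuli} for $(\ell_n,s_1)$ and $(s_2,r_n)$ from \eqref{tight} yields
\begin{equation}\label{annup}
F_n\big(v_n;B^+_{s_2}(\xi_n)\setminus B_{s_1}(\xi_n)\big)\le\pi\log(s_2/s_1)+C .
\end{equation}
In the same way, the energy in $B^+_{\ell_n}(\xi_n)$ and in $B_r^+\setminus B_{r_n}(\xi_n)$ is bounded. So every dyadic half annulus carries bounded energy. By H\"older's inequality, the one of radius $s$ contributes at most $Cs^{2-q}$ to $\int|\nabla v_n|^q$. Summing gives the $L^q$ bound.

\step4{Comparison with the core problem.} Fix a large $R$. The set $(R\ell_n,R^2\ell_n)\setminus Y_n$ has $\frac{ds}s$-measure at least $\log R-C$. By \eqref{annup} it contains a radius $s_n$ with
\[
s_nf_n(\xi_n,s_n)\le\pi+C/\log R .
\]
Extend $v_n|_{B^+_{s_n}(\xi_n)}$ by Lemma \ref{arc} ii), and then by $\pm e^{\pm i\theta}$ up to the radius $2R^2\ell_n$. Translate, rescale by $\ell_n$, and apply one of the symmetries $v\mapsto\pm v,\pm\bar v$. We obtain $V_n$ on $B^+_{2R^2}$, equal to $e^{i\theta}$ on the arc, with
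\[
F_{\eps_n/\ell_n,\eta_n/\ell_n}(V_n;B^+_{2R^2})\le F_n(v_n;B^+_{s_n}(\xi_n))+\pi\log\frac{2R^2\ell_n}{s_n}+\frac C{\sqrt{\log R}} .
\]
The right-hand side is bounded, so a subsequence of $(V_n)$ converges weakly in $H^1$. The penalty integrals pass to the limit by compact embeddings. If $\alpha=0$ or $\beta=0$, the limit satisfies the corresponding constraint. Hence the lower limit of the left-hand side is at least $\cI_\lambda(2R^2)\ge\pi\log(2R^2)+\gamma(\lambda)$. Adding \eqref{annuli} for $(s_n,r_n)$, we get
\[
\liminf_{n\to\infty}\Big(F_n(v_n;B_r^+)-\pi\log\frac r{\ell_n}\Big)\ge\gamma(\lambda)-\frac C{\sqrt{\log R}}-\frac CR .
\]
The constants do not depend on $R$, and we let $R\to\infty$.
\end{proof}

\section{Second order $\Gamma$-convergence. Proof of Theorems \ref{thm2} and \ref{thm3}}

We first describe the limit maps near their singularities. Let $u\in H^1_{loc}(\overline\Om\setminus S;\Ss^1)$ with $u\cdot\nu=0$. In the chart at $a\in S\cap\dOm$, $v$ has a lifting in $H^1_{loc}(\overline{B_r^+}\setminus\{0\})$. The trace of this lifting is locally $H^{1/2}$ with values in $\pi\Z$, so it is constant on each half of $I_r$. Thus
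\begin{equation}\label{local}
v=\pm e^{i(d\theta+\f)}\ \text{ with }\f=0\text{ on }I_r,\qquad\text{and}\qquad u=e^{i(m\theta+\f)}\ \text{ near }b\in S\cap\Om,
\end{equation}
for integers $d,m$, which we call the \emph{indices} of $u$. Since $\partial_\theta\f$ has mean zero on each half circle,
\begin{equation}\label{polar}
\int_{B_r^+\setminus B_s}|\nabla v|^2dx=\pi d^2\log\frac rs+\int_{B_r^+\setminus B_s}|\nabla\f|^2dx,\qquad-\int_{B_r^+}j(v)\cdot\nabla^\perp\zeta\,dx=\pi d,
\end{equation}
where $\zeta$ is radial, equal to $1$ near $0$ and supported in $B_r$. The same identities hold at $b$, with $2\pi m^2$ and $2\pi m$. If $\nabla\f\in L^2$, then $\f\in H^1$ across the singular point.

\begin{lem}\label{class}
Let $J$ be simple. A map $u$ as above lies in $\cA(J)$ if and only if its indices are the $d_j,m_k$ and all the phases $\f$ in \eqref{local} are in $H^1$. In that case $\cW(u)$ can be computed by removing sets $\Psi_{a_j}(B^+_{s_j})$ and $B_{s'_k}(b_k)$, whose radii tend to zero independently, and subtracting $\pi\sum|\log s_j|+2\pi\sum|\log s'_k|$. Moreover $\cA(J)\ne\emptyset$.
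\end{lem}

\begin{proof}
If $\jaco(u)=J$, then \eqref{chartJ} and \eqref{polar} identify the indices. Conversely, if the indices are $d_j,m_k$ and the phases are in $H^1$, then $u\in W^{1,q}(\Om)$ for $q<2$, and integration by parts in \eqref{local} and in the charts gives $\jaco(u)=J$. For $d=\pm1$,
\[
\int_{\Psi(B_r^+\setminus B_s)}|\nabla u|^2dx=\pi\log\frac rs+\int_{B_r^+\setminus B_s}|\nabla(\f+g)|^2+2d\,\nabla\theta\cdot\nabla g\,dx,
\]
and $\nabla\theta\cdot\nabla g\in L^1$ because $\nabla g\in L^4$. The set $B_s(a)\cap\Om$ lies between two sets $\Psi(B^+_{s(1\pm o(1))})$. Hence the limit defining $\cW(u)$ exists, is finite exactly when all $\nabla\f$ are in $L^2$, and can be computed as stated.

To construct an element of $\cA(J)$, choose $\sigma:\dOm\to\{\pm1\}$ that changes sign exactly at the $a_j$. This is possible by the parity condition. Prescribe $u=\sigma\tau$ on $\dOm$, and prescribe \eqref{local} with $\f=0$ and matching signs in small half disks and disks around $S$. On the boundary of the remaining Lipschitz domain, these data are continuous and piecewise $H^1$. Their total degree is $\chi(\Om)-\frac12\sum d_j-\sum m_k=0$, so they have an $H^1$ extension with values in $\Ss^1$.
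\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $|u_n|\le1$ and pass freely to subsequences.

\step1{Penalty bound.} We use the observation of del Pino and Felmer \cite{dPF}, as in \cite{IK}. Theorem \ref{thm1} ii) for the parameters $(2\eps_n,2\eta_n)$ gives $E_{2\eps_n,2\eta_n}(u_n)\ge\Lambda_n(J)-C$. So $E_n(u_n)-E_{2\eps_n,2\eta_n}(u_n)$ is bounded, and this difference is at least half the sum of the two penalty terms.

\step2{The limit map.} Compare the upper bound with \eqref{lowint}, \eqref{lowchart} and \eqref{lowbd}. For each small $r$, the energy outside the sets $B_r(b_k)$ and $\Psi_{a_j}(Q_{2r})$ is bounded. Using also Step 1, we get
\begin{equation}\label{locup}
G_{\eta_n}(u_n;B_r(b_k))\le2\pi|m_k|\,|\log\eta_n|+C_r,\qquad F_n(v_n;Q_r)\le\pi|d_j|\,|\log\ell_n|+C_r,
\end{equation}
the latter in the chart at $a_j$. A subsequence therefore converges to some $u_*$, weakly in $H^1_{loc}(\overline\Om\setminus S)$ and strongly in $L^p(\Om)$ and $L^p(\dOm)$. We have $|u_*|=1$ and $u_*\cdot\nu=0$. Away from $S$, $j(u_n)\rightharpoonup j(u_*)$. The test functions in \eqref{polar} then show that the indices of $u_*$ are the $d_j,m_k$.

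Fix $r$ and let $s<r$. Subtracting \eqref{lowbd} on $Q_{s/2}\subset B_s^+$ from \eqref{locup}, and using lower semicontinuity and \eqref{polar}, we find
\[
\pi d_j^2\log\frac rs+\int_{B_r^+\setminus B_s}|\nabla\f|^2dx\le\pi|d_j|\log\frac1s+C_r .
\]
Letting $s\to0$ gives $|d_j|=1$ and $\nabla\f\in L^2$. The same argument with \eqref{lowint} applies at $b_k$. So $J$ is simple, and $u_*\in\cA(J)$ by Lemma \ref{class}.

\step3{The lower bound.} By \eqref{local}, $v_n\to\pm\sgn x_1$ in $L^2(I_r)$. By \eqref{locup}, Proposition \ref{core} applies in $B_s^+$ for every $s\le r$. For $s=r$ it gives the $W^{1,q}$ bound in ii). By \eqref{chartE} and Step 1,
\[
E_n(u_n;\Psi(B_s^+))\ge F_n(v_n;B_s^+)-2\|\nabla v_n\|_{L^{4/3}(B_r^+)}\|\nabla h\|_{L^4(B_s^+)}-C\sup_{B_s^+}|h| .
\]
The last two terms tend to zero as $s\to0$, uniformly in $n$. We now use Proposition \ref{core} in $B_s^+$, Theorem \ref{GL} c) in $B_s(b_k)$, and lower semicontinuity on the complement $\Om_s$ of the sets $\Psi_{a_j}(B_s^+)$ and $B_s(b_k)$. This gives
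\[
\liminf_{n\to\infty}\big(E_n(u_n)-\Lambda_n(J)\big)\ge\int_{\Om_s}|\nabla u_*|^2dx-\pi(N+2K)\log\frac1s+N\gamma(\lambda)+K\gi-o_s(1).
\]
Letting $s\to0$ and using Lemma \ref{class} proves iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $J$ be simple, $u\in\cA(J)$ and $R>1$. Let $V$ and $U$ be minimisers for $\cI_\lambda(R)$ and $\cI_{\rm int}(R)$; they have modulus at most $1$. Define $u_n$ by changing $u$ only in the following sets. In \eqref{local}, replace the factor $e^{id_j\theta}$ by $V(x/\ell_n)$ on $B^+_{R\ell_n}$, and the factor $e^{im_k\theta}$ by $U((x-b_k)/\eta_n)$ on $B_{R\eta_n}(b_k)$. Use $\overline V$ or $\overline U$ if the index is $-1$.

The factor $e^{i\f}$ affects neither penalty term, since $\f=0$ on $I_r$. The $L^2$ norms of $\nabla\f$ and $\nabla g$ on the shrinking cores tend to zero, and $|\Psi'|\to1$ there. Furthermore $(\eps_n,\eta_n)/\ell_n\to(\alpha,\beta)$, and if $\alpha$ or $\beta$ is zero, the corresponding penalty of $V$ vanishes identically. So the energies of the cores tend to $\cI_\lambda(R)$ and $\cI_{\rm int}(R)$. By Lemma \ref{class},
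\[
E_n(u_n)-\Lambda_n(J)\to\cW(u)+N\big(\cI_\lambda(R)-\pi\log R\big)+K\big(\cI_{\rm int}(R)-2\pi\log R\big).
\]
Also $j(u_n)\to j(u)$ in $L^1(\Om)$, so $\|\jaco(u_n)-J\|\to0$. A diagonal argument in $R$ and $u$ gives a sequence with limit $W_\Om(J)+N\gamma(\lambda)+K\gi$. This limit is finite by Theorem \ref{thm1} ii).

For a general admissible $J$, split each vortex into $|d_j|$, respectively $|m_k|$, nearby vortices of the same sign and of multiplicity one. This gives simple measures arbitrarily close to $J$ with the same $\Lambda_n$. Another diagonal argument finishes the proof.
\end{proof}

\section{Global and local minimisers. Proof of Theorem \ref{thm4}}

In this section $\Om$ is simply connected and $\log\Phi'=h+ig$. As in Section 2, $h,g\in W^{1,4}(\D)\subset C^0(\overline\D)$. We put $c_\Phi=\int_\D|\nabla h|^2dx+4\pi h(0)$. The next computation follows the method of \cite{BBH}. For $K=0$, $W_\Om$ was computed in \cite{IK23}.

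\begin{pro}\label{formula}
Let $J$ be simple, $p_j=\Phi^{-1}(a_j)$ and $z_k=\Phi^{-1}(b_k)$. Then
\[
W_\Om(J)=W_0+\pi\sum_j(1-2d_j)h(p_j)+2\pi\sum_k(1-2m_k)h(z_k)+c_\Phi,
\]
where
\begin{align*}
W_0={}&-\pi\sum_{i\ne j}d_id_j\log|p_i-p_j|-4\pi\sum_{j,k}d_jm_k\log|p_j-z_k|\\
&-2\pi\sum_{k\ne l}m_km_l\log|z_k-z_l|-2\pi\sum_{k,l}m_km_l\log|1-\bar z_lz_k| .
\end{align*}
\end{pro}

\begin{proof}
\step1{The disk.} Let $J_\D$ be the measure \eqref{J} for $\D$ with vortices $p_j,z_k$. Set
\[
H(x)=\prod_j(x-p_j)^{d_j}\prod_k\big((x-z_k)(1-\bar z_kx)\big)^{m_k},\qquad\psi=\log|H| .
\]
On $\partial\D$ we have $(x-p)^2=-xp|x-p|^2$ for $|p|=1$, and $(x-z)(1-\bar zx)=x|x-z|^2$. Since $\sum d_j+2\sum m_k=2$, there is $c\in\Ss^1$ such that $v_0=cH/|H|$ satisfies $v_0^2=-x^2$ on $\partial\D$. So $v_0$ is tangential, and $j(v_0)=\nabla^\perp\psi$.

Off the singularities, $\psi$ is harmonic and $\partial_\nu\psi=\frac12\sum d_j+\sum m_k=1$ on $\partial\D$. Also $\int_{\partial\D}\psi\,d\h^1=0$. Green's formula on the perforated disk gives
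\[
\cW(v_0)=-\pi\sum_jd_j\psi_j-2\pi\sum_km_k\psi^k=W_0,
\]
where $\psi_j$ is the value of $\psi-d_j\log|x-p_j|$ at $p_j$, and $\psi^k$ that of $\psi-m_k\log|x-z_k|$ at $z_k$. In particular $v_0\in\cA(J_\D)$.

By Lemma \ref{class}, any $v\in\cA(J_\D)$ has $v/v_0\in H^1(\D;\Ss^1)$, with real trace. Hence $v=\pm v_0e^{i\f}$ with $\f\in H_0^1(\D)$. On the perforated disk, the cross term $\int\nabla^\perp\psi\cdot\nabla\f$ reduces to integrals of $\f\,\partial_\tau\psi$ over the small circles and arcs. There $\partial_\tau\psi$ is bounded, so these integrals tend to zero. Thus $\cW(v)=W_0+\int_\D|\nabla\f|^2dx$, and $W_\D(J_\D)=W_0$.

\step2{Change of variables.} The relation $u\circ\Phi=e^{ig}v$ is a bijection between $\cA(J)$ and $\cA(J_\D)$, and
\[
|\nabla(u\circ\Phi)|^2=|\nabla v|^2+2j(v)\cdot\nabla^\perp h+|\nabla h|^2 .
\]
As $j(v)\in L^{4/3}$, the middle term integrates to
\[
-2\langle J_\D,h\rangle=4\pi h(0)-2\pi\sum_jd_jh(p_j)-4\pi\sum_km_kh(z_k).
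\]
A hole of radius $s$ in $\Om$ corresponds to a hole of radius $s\,e^{-h}(1+o(1))$ in $\D$. This adds $\pi\sum h(p_j)+2\pi\sum h(z_k)$ and gives the formula.
\end{proof}

The optimal map $u$ has a harmonic phase. So for $K=0$, $W_\Om$ is the renormalised energy of \cite{IK}. The two cases that we need are
\begin{equation}\label{two}
W_\Om(J_{a_1,a_2})=c_\Phi-2\pi\log|p_1-p_2|-\pi h(p_1)-\pi h(p_2),\qquad W_\Om(J_b)=c_\Phi-2\pi\log r_\Om(b).
\end{equation}
The first tends to $+\infty$ as $|a_1-a_2|\to0$, and the second as $b\to\dOm$. So both minima exist. The second is attained on the compact set $\Sigma\subset\Om$ of maximum points of $r_\Om$.

\begin{cor}\label{gap}
$W^\partial\le W^\circ-2\pi\log2$, with equality if and only if $\Om$ is a disk.
\end{cor}

\begin{proof}
Choose $\Phi$ with $\Phi(0)\in\Sigma$, so that $W^\circ=c_\Phi-2\pi h(0)$. By the mean value property of $h$, the average of $W_\Om(J_{\Phi(p),\Phi(-p)})$ over $p\in\partial\D$ is $c_\Phi-2\pi\log2-2\pi h(0)$. This proves the inequality.

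If equality holds, every antipodal pair is a minimiser. Comparing $(p,-p)$ with $(p',-p)$ gives
\[
h(p')-h(p)\le2\log\frac2{|p+p'|}=O(|p-p'|^2)\quad\text{as }|p-p'|\to0 .
\]
Exchanging $p$ and $p'$ shows that $h$ is constant on $\partial\D$, hence in $\D$. So $\Phi$ is affine. For a disk, equality is immediate from \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The first assertion is Corollary \ref{gap}.

\step1{Global minimisers.} Theorem \ref{thm3} gives
\begin{equation}\label{upmin}
E_n(u_n)\le2\pi|\log\ell_n|+W^\partial+2\gamma(\lambda)+o(1).
\end{equation}
By Theorem \ref{thm1}, a subsequence of $\jaco(u_n)$ converges to an admissible $J$ with $\Lambda_n(J)\le2\pi|\log\ell_n|+C$. Since $\eta_n\le\ell_n$, this gives $\sum|d_j|+2\sum|m_k|\le2$. As $\sum d_j+2\sum m_k=2$, equality holds and all multiplicities are positive. Then $\Lambda_n(J)\ge2\pi|\log\ell_n|$, so Theorem \ref{thm2} applies. Hence $J=J_{a_1,a_2}$ with $a_1\ne a_2$, or $J=J_b$.

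In the second case, Theorem \ref{thm2} gives
\[
E_n(u_n)\ge2\pi|\log\eta_n|+W^\circ+\gi-o(1).
\]
But $E_n\le E_{0,\eta_n}$. Theorem \ref{thm3} for the parameters $(0,\eta_n)$, together with $2\gamma(0)=\gi$, therefore gives
\[
E_n(u_n)\le2\pi|\log\eta_n|+W^\partial+\gi+o(1).
\]
This contradicts Corollary \ref{gap}. So $J=J_{a_1,a_2}$. Comparing Theorem \ref{thm2} iii) with \eqref{upmin} proves i).

\step2{Local minimisers.} We follow the scheme of Kohn and Sternberg \cite{KS}, which is applied to boundary reactions in \cite{CCK}. Let $\varsigma=\pi\dist(\Sigma,\dOm)$ and
\[
\mathcal U=\Big\{u\in H^1(\Om;\C):\min_{b\in\Sigma}\|\jaco(u)-J_b\|\le\varsigma\Big\}.
\]
The set $\Sigma$ is compact, and $u\mapsto\langle\jaco(u),\zeta\rangle$ is sequentially weakly continuous on $H^1$ for each $\zeta$. So $\mathcal U$ is sequentially weakly closed. For large $n$ it contains the maps given by Theorem \ref{thm3} for $J_b$, $b\in\Sigma$. Hence $E_n$ has a minimiser $u_n^\circ$ on $\mathcal U$, and
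\begin{equation}\label{uploc}
E_n(u_n^\circ)\le2\pi|\log\eta_n|+W^\circ+\gi+o(1).
\end{equation}

Take any subsequence. By Theorem \ref{GL} a), we may assume that $\jac u_n^\circ\to\pi\sum m_k\delta_{b_k}$. Testing the constraint with $\zeta=\dist(\cdot,\dOm)$ gives $2\int_\Om\zeta\jac u_n^\circ\,dx\ge\varsigma$. So there is at least one interior vortex, and \eqref{uploc} implies \eqref{H}. By Theorem \ref{thm1}, a further subsequence satisfies $\jaco(u_n^\circ)\to J$ with $\Lambda_n(J)\le2\pi|\log\eta_n|+C$. This forces $K=1$, $|m_1|=1$ and $N=0$, so $J=J_b$ by admissibility. Theorem \ref{thm2} iii) and \eqref{uploc} now give $W_\Om(J_b)=W^\circ$, that is, $b\in\Sigma$, and equality in \eqref{uploc}.

As the subsequence was arbitrary, $\min_{b\in\Sigma}\|\jaco(u_n^\circ)-J_b\|\to0$. The map $\jaco$ is continuous from $H^1$ to the norm $\|\cdot\|$. So for large $n$, $u_n^\circ$ is an interior point of $\mathcal U$, and hence a local minimiser of $E_n$.
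\end{proof}

\end{document}
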